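\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\E}{\mathcal E}
\newcommand{\soc}{\operatorname{Soc}}
\newcommand{\sym}[1]{{\sf Sym}\,#1}
\newcommand{\cent}[2]{{\mathbb C}_{#1}(#2)}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Blow-up decompositions by counting]{Blow-up decompositions of
quasiprimitive groups: a counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Baddeley, Praeger and Schneider relates a finite quasiprimitive
permutation group to its components under a blow-up decomposition, and shows
that every homogeneous Cartesian decomposition preserved by a group of diagonal
type is a blow-up. We give a short, self-contained proof of the whole theorem.
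The factorisation theory that was used for groups of diagonal type is replaced
by one comparison of group orders.
\end{abstract}
\maketitle

\section{Introduction}

To describe the overgroups of a permutation group one must decide, among other
things, which wreath products in product action contain it. Equivalently, one
must find the homogeneous Cartesian decompositions that it preserves. For finite
primitive groups this was done by Praeger~\cite{prae:inc}, using the blow-up
construction of Kov\'acs~\cite{blowups}. The work of Baddeley and Praeger on
quasiprimitive groups depends on a four-part theorem, announced
in~\cite[Theorem~4.7]{bad:quasi} and proved by Baddeley, Praeger and Schneider
in~\cite[Theorem~6.1]{source}. Its first two parts compare a group with its
components under a blow-up decomposition. The other two say that a group of
simple diagonal type preserves no homogeneous Cartesian decomposition, and that
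a group of compound diagonal type preserves only blow-ups.

The difficulty lies in the last two parts. In~\cite{source} they are deduced
from~\cite[Theorem~1.2 and Corollary~1.3]{transcs}, together with a result of
Bamberg and Praeger~\cite[Proposition~5.5]{bp} and an analysis of normal
decompositions with quasiprimitive components. The method of~\cite{transcs} is
to translate a Cartesian decomposition into a system of factorisations of the
socle, and to prove that the diagonal strips in this system are pairwise
disjoint. That proof uses the classification of finite simple groups. Praeger
and Schneider~\cite{uniform} later removed the classification from the
treatment of simple diagonal type, in the work closest to ours. They also argue
with factorisations, by constructing a cycle of overlapping strips and showing
that it cannot exist. Their result covers infinite groups, which we do not
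consider. A systematic account of the subject is given in the book~\cite{book}.

Our purpose is to show that, for finite groups, a count is enough. Let $G$ be a
group of diagonal type on $\Omega$ with socle $M$, and let $\E$ be a
$G$-invariant Cartesian decomposition. The simple factors of $M$ are conjugate
in $G$, so each acts non-trivially on the same number $d$ of members of $\E$.
The group $M^\Gamma$ induced on $\Gamma\in\E$ has a subdirect point stabiliser,
which forces $|M^\Gamma|\leq|\Gamma|^2$. Therefore
$$
|M|^d=\prod_{\Gamma\in\E}|M^\Gamma|\leq\prod_{\Gamma\in\E}|\Gamma|^2
=|\Omega|^2<|M|^2.
$$
So $d=1$, and $M$ is the direct product of the $M^\Gamma$. Both diagonal parts
of the theorem follow from this. As far as we know, this count has not been used
for the problem before. It requires no strips, no Cartesian systems of
subgroups, and no information about automorphisms of simple groups. The
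supporting steps are proved in full, and their origins are indicated where they
occur.

Section~\ref{sec:def} contains the definitions and the textbook facts on which
we rely. Components of blow-ups are treated in Section~\ref{sec:blow}, and the
count is carried out in Section~\ref{sec:diag}. In Section~\ref{sec:main} we
state the theorem of Baddeley, Praeger and Schneider, without its homogeneity
hypothesis, as Theorem~\ref{main}, and complete its proof.

Throughout, groups and sets are finite and actions are written on the right. We
write $G_\Gamma$ for the setwise stabiliser of $\Gamma$ in $G$, and $\soc G$ for
the socle of $G$, that is, the product of its minimal normal subgroups.

\section{Quasiprimitive groups and Cartesian decompositions}\label{sec:def}

We begin with the elementary facts that will be used; see, for
example,~\cite[Sections~4.2 and~4.3]{dm}.
\begin{enumerate}
\item[(F1)] Let $M$ be a direct product of non-abelian simple groups. Every
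normal subgroup of $M$ is a product of some of these simple factors. If
$M\trianglelefteq G$, then the minimal normal subgroups of $G$ inside $M$ are
the products of the $G$-orbits of simple factors. A non-abelian minimal normal
subgroup is a direct product of non-abelian simple groups, and so is the socle
of a group with no abelian minimal normal subgroup.
\item[(F2)] If $N$ is a minimal normal subgroup of $G$ and
$S\trianglelefteq G$, then either $N\leq S$ or $N\leq\cent GS$.
\item[(F3)] The centraliser of a transitive permutation group is semiregular. A
transitive abelian permutation group is regular and is its own centraliser.
\end{enumerate}

A permutation group is {\em quasiprimitive} if each of its minimal normal
subgroups is transitive. We call a transitive group $M\leq\sym\Omega$
{\em diagonal} if it is a non-trivial direct product of non-abelian simple
groups and a point stabiliser $M_\omega$ is {\em subdirect}, meaning that it
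projects onto every simple factor. Only three of the types of quasiprimitive
groups in~\cite[Section~2]{source} will concern us. A quasiprimitive group $G$
has type {\sc HA} if it has an abelian minimal normal subgroup; by (F2) and
(F3), this subgroup is then $\soc G$. Suppose instead that $G$ has a non-simple,
diagonal, minimal normal subgroup $M$ with $\cent GM=1$. Then $G$ has type
{\sc Sd} (simple diagonal) if $M_\omega$ is simple, and type {\sc Cd} (compound
diagonal) otherwise.

A {\em Cartesian decomposition} of $\Omega$ is a set $\E$ of at least two
partitions of $\Omega$, each with at least two blocks, such that any choice of
one block from each partition has exactly one common point. It is
{\em homogeneous} if all the partitions have the same number of blocks. We
identify $\Omega$ with $\prod_{\Gamma\in\E}\Gamma$, and we regard $\sym\Gamma$
as the subgroup of $\sym\Omega$ that moves only the $\Gamma$-coordinate. The
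permutations of $\Omega$ that leave every $\Gamma\in\E$ invariant then form the
direct product $\prod_{\Gamma\in\E}\sym\Gamma$.

Suppose that $\E$ is {\em $G$-invariant}, that is, $G\leq\sym\Omega$ permutes
the members of $\E$. For $X\leq G$, let $X^\Gamma\leq\sym\Gamma$ be the group
induced on $\Gamma$ by $X_\Gamma$. The groups $G^\Gamma$ are the
{\em components} of $G$. Conjugation by $g\in G$ maps $\sym\Gamma$ to
$\sym(\Gamma g)$ and $G^\Gamma$ to $G^{\Gamma g}$. If $g\in G_\Gamma$, then on
$\sym\Gamma$ it agrees with conjugation by the image of $g$ in $G^\Gamma$. Hence
a subgroup of $G^\Gamma$ is normal in $G^\Gamma$ precisely when $G_\Gamma$
normalises it.

As in~\cite[Section~3]{source}, $\E$ is a {\em blow-up decomposition} for $G$ if
$G$ is transitive on $\E$ and has a transitive normal subgroup $S$, leaving each
$\Gamma$ invariant, such that $S=\prod_{\Gamma\in\E}S^\Gamma$ and
$S^\Gamma=\soc(G^\Gamma)$ for all $\Gamma\in\E$. In this situation the
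components are permutationally isomorphic to one another.

\section{Socles and components of blow-ups}\label{sec:blow}

This section deals with the first half of the theorem. The arguments are of the
same kind as those in~\cite[Section~4]{source}, which go back to
Kov\'acs~\cite{blowups}, but we do not need to match the minimal normal
subgroups of $G$ with those of a component.

\begin{lemma}\label{blow}
Let $\E$ be a blow-up decomposition for $G\leq\sym\Omega$, let $\Gamma_0\in\E$,
and set $S=\prod_{\Gamma\in\E}\soc(G^\Gamma)$.
\begin{enumerate}
\item[(i)] If $G^{\Gamma_0}$ is quasiprimitive and not of type {\sc HA}, then
$G$ is quasiprimitive and $\soc G=S$.
\item[(ii)] If $G$ is quasiprimitive, then $G^{\Gamma_0}$ is quasiprimitive and
$\soc G=S$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Here $S$ is a direct product of non-abelian simple groups, so $S\leq\soc G$
by (F1). The centraliser of $S^\Gamma$ in $G^\Gamma$ is trivial, since it is a
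normal subgroup that meets the socle $S^\Gamma$ trivially. An element of
$\cent GS$ normalises each of the non-trivial subgroups
$S^\Gamma\leq\sym\Gamma$. It therefore leaves each $\Gamma$ invariant, and
induces on it an element of this trivial centraliser. Thus $\cent GS=1$.

By (F2), every minimal normal subgroup $N$ of $G$ lies in $S$, and so
$\soc G=S$. Moreover $N$ contains a simple factor of $S$, so
$N\cap S^\Gamma\neq1$ for one, and hence for every, $\Gamma\in\E$. Each
$N\cap S^\Gamma$ is normal in $G^\Gamma$, and so is transitive on $\Gamma$.
Their product is transitive on $\Omega$, and hence so is $N$.

(ii) Let $K$ be a minimal normal subgroup of $G^{\Gamma_0}$. Then
$K\leq S\leq G$, and the $G$-conjugates of $K$ other than $K$ itself act
trivially on $\Gamma_0$. So the normal closure of $K$ in $G$ induces $K$ on
$\Gamma_0$. This normal closure is transitive on $\Omega$, and hence $K$ is
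transitive on $\Gamma_0$. Thus $G^{\Gamma_0}$ is quasiprimitive. If its type is
not {\sc HA}, then $\soc G=S$ by~(i). If its type is {\sc HA}, then $S$ is
abelian and transitive. By (F2) and (F3), $S$ is regular and contains every
minimal normal subgroup of $G$. Such a subgroup is transitive, and so
equals~$S$.
\end{proof}

\section{Cartesian decompositions preserved by groups of diagonal type}
\label{sec:diag}

We need one lemma about diagonal groups. It can also be read off from Scott's
description of subdirect subgroups~\cite[p.~328]{scott}, and part~(iii) is
essentially~\cite[Proposition~5.5]{bp}. A direct proof is short.

\begin{lemma}\label{diag}
Let $M\leq\sym\Delta$ be diagonal. Then
\begin{enumerate}
\item[(i)] $M$ is not simple;
\item[(ii)] $|\Delta|<|M|\leq|\Delta|^2$;
\item[(iii)] $\cent{\sym\Delta}M=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H=M_\delta$, where $\delta\in\Delta$. For a simple factor $T$ of $M$, let
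$\sigma_T:M\to T$ be the projection. As $\sigma_T(H)=T$, we have $H\neq1$, and
so $|\Delta|<|M|$. Also, $\sigma_T$ maps normal subgroups of $H$ to normal
subgroups of $T$. In particular $T\cap H\trianglelefteq T$. Since $H$ contains
no non-trivial normal subgroup of $M$, it follows that $T\cap H=1$. This
proves~(i).

Choose $A\trianglelefteq M$ maximal subject to $A\cap H=1$, and write
$M=A\times B$. Let $T$ be a simple factor of $B$, and set $X=AT\cap H$, a normal
subgroup of $H$. By maximality $X\neq1$, while $X\cap A=1$. So
$\sigma_T(X)\neq1$, and hence $\sigma_T(X)=T$. This has two consequences. First,
$T\leq AX\leq AH$. Second, since
$$
[X,B\cap H]\leq AT\cap B\cap H=T\cap H=1,
$$
the group $\sigma_T(B\cap H)$ centralises $T$, and so is trivial. Letting $T$
vary, we obtain $M=AH$ and $B\cap H=1$. Thus $A$ is regular and $B$ is
semiregular, so that $|M|=|A||B|\leq|\Delta|^2$. This proves~(ii).

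Finally, let $c\in\sym\Delta$ centralise $M$, and choose $a\in A$ with
$\delta a=\delta c$. Then $H^a=M_{\delta c}=H^c=H$, and so
$[H,a]\leq H\cap A=1$. As $H$ is subdirect, $a$ is central in $M$, which gives
$a=1$. Hence $c$ fixes $\delta$, and $c=1$ by (F3).
\end{proof}

We now come to the count. The first paragraph of the following proof is the
divisibility argument of~\cite[Proposition~2.1]{recog}.

\begin{theorem}\label{count}
Suppose that $G\leq\sym\Omega$ has a minimal normal subgroup $M$ that is
diagonal on $\Omega$, and let $\E$ be a $G$-invariant Cartesian decomposition of
$\Omega$. Then $G$ is transitive on $\E$ and $M=\prod_{\Gamma\in\E}M^\Gamma$.
Further, for each $\Gamma\in\E$, the group $M^\Gamma$ is diagonal on $\Gamma$
and is the unique minimal normal subgroup of $G^\Gamma$.
\end{theorem}
\begin{proof}
We first show that $M$ leaves each member of $\E$ invariant. Otherwise $M$ acts
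non-trivially on some $G$-orbit in $\E$, and by minimality it acts faithfully on
that orbit. Say that the orbit consists of $m$ partitions, each with $n$ blocks.
Then $n^m$ divides $|\Omega|$, which divides $|M|$, which divides $m!$. This is
impossible, because the exponent in $m!$ of a prime $p$ dividing $n$ is
$\sum_{i\geq1}\lfloor m/p^i\rfloor<m$.

Thus $M$ acts transitively on each $\Gamma\in\E$. By (F1), the map
$M\to M^\Gamma$ may be identified with the projection onto the product of those
simple factors that act non-trivially on $\Gamma$. The image of $M_\omega$ is
therefore subdirect in $M^\Gamma$, and it fixes the block containing $\omega$.
Hence $M^\Gamma$ is diagonal on $\Gamma$.

The group $G$ preserves $\E$ and is transitive on the simple factors of $M$. So
every simple factor acts non-trivially on the same number $d\geq1$ of members of
$\E$, and its order contributes exactly $d$ times to
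$\prod_{\Gamma\in\E}|M^\Gamma|$. Applying Lemma~\ref{diag}(ii) to each
$M^\Gamma$, and then to $M$, we obtain
$$
|M|^d=\prod_{\Gamma\in\E}|M^\Gamma|\leq\prod_{\Gamma\in\E}|\Gamma|^2
=|\Omega|^2<|M|^2.
$$
Therefore $d=1$. In other words, each simple factor of $M$ lies in $\sym\Gamma$
for exactly one $\Gamma\in\E$, and so $M=\prod_{\Gamma\in\E}M^\Gamma$.

An element of $G$ that conjugates a simple factor of $M^\Gamma$ to one of
$M^{\Gamma'}$ must map $\Gamma$ to $\Gamma'$. It follows that $G$ is transitive
on $\E$, and that $G_\Gamma$ is transitive on the simple factors of $M^\Gamma$.
So $M^\Gamma$ is a minimal normal subgroup of $G^\Gamma$. By (F2) and
Lemma~\ref{diag}(iii), there is no other.
\end{proof}

The count works because $d$ is the same for all simple factors. The next example
shows that the conclusion can fail if $M$ is normal but not minimal normal.

\begin{example}
Let $T$ be a non-abelian simple group, and let $G=M=T^3$ act on $T\times T$ by
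$(x,y)(a,b,c)=(b^{-1}xa,\,b^{-1}yc)$. The stabiliser of $(1,1)$ is
$\{(t,t,t)\mid t\in T\}$, so $M$ is diagonal. The two coordinates give an
invariant Cartesian decomposition, and $M$ induces a group of order $|T|^2$ on
each of them. Thus $M$ is not the product of its components. Here the middle
factor moves both coordinates, while each outer factor moves only one.
\end{example}

\section{The inclusion theorem}\label{sec:main}

We can now prove~\cite[Theorem~6.1]{source}. The statement there also assumes
that $G$ is transitive and that $\E$ is homogeneous; we do not use these
assumptions.

\begin{theorem}\label{main}
Let $G\leq\sym\Omega$, let $\E$ be a $G$-invariant Cartesian decomposition of
$\Omega$, and let $\Gamma_0\in\E$.
\begin{enumerate}
\item[(a)] Suppose that $\E$ is a blow-up decomposition and $G$ is
quasiprimitive. Then $G^{\Gamma_0}$ is quasiprimitive, and
$\soc G=\prod_{\Gamma\in\E}\soc(G^\Gamma)$.
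\item[(b)] Suppose that $\E$ is a blow-up decomposition and $G^{\Gamma_0}$ is
quasiprimitive of a type other than {\sc HA}. Then $G$ is quasiprimitive, and
$\soc G=\prod_{\Gamma\in\E}\soc(G^\Gamma)$.
\item[(c)] $G$ cannot be a quasiprimitive group of type {\sc Sd}.
\item[(d)] Suppose that $G$ is quasiprimitive of type {\sc Cd}. Then $\E$ is a
blow-up decomposition, and $G^{\Gamma_0}$ is a quasiprimitive group whose type
is {\sc Sd} or {\sc Cd}.
\end{enumerate}
\end{theorem}
\begin{proof}
Parts~(a) and~(b) are Lemma~\ref{blow}(ii) and~(i), respectively.

Let $G$ be quasiprimitive of type {\sc Sd} or {\sc Cd}, with diagonal minimal
normal subgroup $M$. By Theorem~\ref{count}, $G$ is transitive on $\E$, and
$M=\prod_{\Gamma\in\E}M^\Gamma$ with $M^\Gamma=\soc(G^\Gamma)$. So $\E$ is a
blow-up decomposition. The stabiliser in $M$ of a point
$\omega=(\gamma_\Gamma)_{\Gamma\in\E}$ is
$\prod_{\Gamma\in\E}(M^\Gamma)_{\gamma_\Gamma}$. This product has at least two
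factors, and each is non-trivial because $M^\Gamma$ is diagonal. Hence
$M_\omega$ is not simple, which proves~(c).

The unique minimal normal subgroup $M^{\Gamma_0}$ of $G^{\Gamma_0}$ is
transitive, so $G^{\Gamma_0}$ is quasiprimitive. This subgroup is diagonal, and
by Lemma~\ref{diag} it is non-simple and has trivial centraliser. Thus
$G^{\Gamma_0}$ has type {\sc Sd} or {\sc Cd}, and (d) follows.
\end{proof}

\end{document}
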